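\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\W}{{\cal W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Prob}{{\rm Prob}}
\begin{document}

\title{\bf Susceptibility fluctuations and thermal boundary layer
of a random field interface in dimensions one to three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near four dimensions, the one loop functional renormalization group predicts
that the susceptibility $\chi$ of a pinned elastic system of size $L$ has a
sample to sample variance of order $L^\theta/T$. In lower dimensions this law
has rested on the droplet hypothesis. We prove it for an interface in random
field disorder, and more generally in Gaussian disorder with long range
correlations, in $D=1,2,3$, at any fixed temperature and disorder strength.
All moments obey $\overline{\chi^k}\asymp(L^\theta/T)^{k-1}$. We also prove
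that the samples which dominate these moments are two-level systems. This
fixes the amplitude of every moment, the tail of the distribution of $\chi$
and the shape of the thermal boundary layer in terms of the jumps of the
response curve. No expansion in $4-D$ and no replica ansatz is used.
\end{abstract}

\section{Introduction}

The mean susceptibility of an elastic system in a random potential is that of
the pure system, because of the statistical tilt symmetry \cite{svbo}. The
glass phase shows up only in the fluctuations between samples. According to
the droplet picture \cite{mezard,fh,hf}, a fraction $T/L^\theta$ of the samples
of size $L$ has two distant, almost degenerate states, $\theta$ being the
energy exponent, and these rare samples carry the fluctuations.

Chauve and Le Doussal \cite{cld} obtained the corresponding law
\begin{equation}\label{law}
\overline{(\Delta\chi)^2}\sim L^\theta/T
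\end{equation}
from their multilocal solution of the exact renormalization group equation.
They worked to one loop near $D=4$, where (\ref{law}) comes from the thermal
boundary layer which rounds the cusp of the functional renormalization group
(FRG) fixed point. The shape of their layer depends on the cutoff function,
and they left higher loops open. Balents and Le Doussal \cite{bld} then found
that there is no small parameter inside the layer, and proposed a scaling
ansatz to all orders. Le Doussal \cite{ld06,ld10} solved the hierarchy in the
layer by assuming dilute two-level droplets, and related these to shocks.
Explicit calculations exist for a particle in one dimension \cite{mld,ld06},
for infinitely many components \cite{lmw} and for mean field glasses
\cite{yr}; see \cite{wiese} for a review. For an extended interface, the
droplet structure is an input of these theories.

On the mathematical side, Dembin, Elboim, Hadas and Peled \cite{dehp} turned
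the tilt symmetry into rigorous bounds on ground states. Dembin, Elboim and
Peled \cite{dep} proved the Flory exponents for Brownian and fractional
Brownian potentials in $D\le3$, and Otto, Palmieri and Wagner \cite{opw}
studied the Brownian case in $D=1$. These works concern $T=0$. To our
knowledge, neither (\ref{law}) nor the two-level structure has been proved for
a random field interface in any dimension $D\ge1$.

We prove both here, for $D=1,2,3$. Theorem 1 extends (\ref{law}) to all
moments, uniformly in size and temperature. Theorem 2 identifies the Gibbs
state of the samples which dominate the moments. It implies the droplet formula
of \cite{ld06} for the boundary layer. It also implies the analogue of the
Kolmogorov law, whose extension beyond $D=0$ was raised there as a question.
These formulas were thus anticipated; what is new is their derivation from the
Hamiltonian.

The argument rests on one observation. For long range disorder, adding a smooth
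macroscopic potential changes the law of the disorder by an amount which stays
bounded as $L\to\infty$. One such potential creates a barrier, and shows that
two states do coexist. Another one penalizes a given state, and shows that
three states do not.

Section~\ref{method} sets up the model and the tools.
Section~\ref{moments} deals with the moments of $\chi$, and
Section~\ref{droplets} with droplets and the boundary layer. The elastic
spectrum, the height estimates and a compactness property are treated in
Appendices~\ref{spectrum}, \ref{flory} and \ref{compact}.

\section{Method}\label{method}

\subsection{The model}

The heights $u_x$ are real, $x\in\{1,\dots,L\}^D$ with $D\in\{1,2,3\}$, and
\begin{equation}
H(u)=\frac12\sum_{\la xy\ra}(u_x-u_y)^2+\frac{m^2}2\sum_xu_x^2-\sum_xW(x,u_x).
\end{equation}
We treat two geometries. In the {\it tilt geometry}, $m=0$, an extra layer
$x_1=0$ is held at $u=0$, the face $x_1=L$ is free, and the other directions
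are periodic. In the {\it confined geometry}, all directions are periodic and
$m=\bar m/L$ with $\bar m>0$ fixed.

The $W(x,\cdot)$ are independent continuous centered Gaussian processes, with
$W(x,0)=0$ and
\begin{equation}
\overline{(W(x,u)-W(x,u'))^2}=\int dK\,\hat R(K)\,|e^{iKu}-e^{iKu'}|^2 .
\end{equation}
The spectral density $\hat R$ is even. We assume that for some $0<a<1$ and
$s_\pm,K_0>0$,
\begin{equation}\label{spec}
\hat R(K)\le s_+|K|^{-1-2a}\ \mbox{ for all }K,\qquad
\hat R(K)\ge s_-|K|^{-1-2a}\ \mbox{ for }|K|\le K_0 .
\end{equation}
Random field disorder is the case $a=1/2$. It includes the Brownian potential,
and any integrable force correlator with positive integral, analytic or not.
Define
\begin{equation}
\zeta=\frac{4-D}{4-2a},\qquad \theta=D-2+2\zeta=\frac D2+a\zeta ,\qquad
\tau=\frac T{L^\theta}.
\end{equation}
For the random field, $\zeta=(4-D)/3$ and $\theta=(D+2)/3$.

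From now on heights are measured in units of $L^\zeta$ and energies in units of
$L^\theta$. With $(u,u')=L^{-D}\sum_xu_xu'_x$ and $\|u\|^2=(u,u)$, the energy
is $\frac12(u,Au)-\W(u)$, where
\begin{equation}
A=L^2(-\nabla^2+m^2),\qquad \W(u)=L^{-\theta}\sum_xW(x,L^\zeta u_x).
\end{equation}
By (\ref{spec}) and Jensen's inequality, $\overline{\W(u)^2}\le C\|u\|^{2a}$.
We denote by $\lambda_1\le\lambda_2\le\dots$ and $e_j$ the eigenvalues and
orthonormal eigenvectors of $A$. The projector on the first $n$ modes is $P_n$,
and $Q_n=1-P_n$. One has $\lambda_j\asymp j^{2/D}$ (Appendix~\ref{spectrum}).

The mean square thermal displacement of the pure system, in these units, is
\begin{equation}
\nu=\tau\,{\rm Tr}\,A^{-1}\asymp T/T_L ,
\end{equation}
with $T_L=L^\theta$, $L^\theta/\ln L$, $L^{\theta-1}$ for $D=1,2,3$. Note that
$\tau\le C\nu$, and that $\nu\to0$ when $L\to\infty$ at any fixed $T$. We always
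assume $\nu\le1$, $L\ge3$ and $L^{-\zeta}\le K_0$.

The system is probed by a field $h$ coupled to $X=(\varphi,u)$. Writing
$|J|_*^2=(J,A^{-1}J)$, we ask that the probe be normalized and macroscopic:
\begin{equation}\label{probe}
|\varphi|_*=1,\qquad |Q_n\varphi|_*^2\le C_\varphi\,n^{-1/D}.
\end{equation}
The susceptibility is
\begin{equation}
\chi=v/\tau,\qquad v=\la X^2\ra-\la X\ra^2 ,
\end{equation}
and equals $1$ in the pure system. In the tilt geometry, the choice
$\varphi=L\,1_{\{x_1=L\}}$ gives, in the original units, the thermal variance of
$\sum_x\nabla_1u_x$ divided by $TL^D$. This is the susceptibility of
\cite{cld} along one direction. In the confined geometry, $\varphi=\bar m$
gives the response of the center of mass. A Fourier mode with a fixed number of
oscillations also satisfies (\ref{probe}).

Constants $c,C>0$ may depend on $D,a,s_\pm,K_0,\bar m,C_\varphi$ and on the
order of the moment considered. They never depend on $L$ or $T$. The symbol
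$\asymp$ means that the ratio lies between two such constants.

\subsection{Tilt symmetry}

For a positive symmetric operator $B$ and a source $J$, let
\begin{equation}
\Phi_B(J)=\tau\ln\int du\;e^{[\W(u)-\frac12(u,Bu)+(J,u)]/\tau}.
\end{equation}
We write $\Phi_B$ and $\la\cdot\ra_B$ for the value and the thermal average at
$J=0$. In the physical case $B=A$, $J=h\varphi$, we write $\Phi(h)$, and $\mu_h$
or $\la\cdot\ra_h$ for the Gibbs measure. The response curve is
$M(h)=\la X\ra_h=\Phi'(h)$, and $\chi(h)=M'(h)$. An omitted field means $h=0$.

At finite $L$ one has $|\W(u)|\le\Xi\,(1+\|u\|)$, where $\Xi$ has Gaussian tails
\cite{bogachev}. Hence all the moments below are finite, and derivatives with
respect to sources commute with the disorder average.

Let $\psi=B^{-1}J$. The potential $\W^\psi(u)=\W(u+\psi)-\W(\psi)$ has the same
law as $\W$, and the change of variable $u\to u+\psi$ gives
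\begin{equation}\label{sts}
\Phi_B(J)=\tfrac12(J,B^{-1}J)+\W(\psi)+\Phi_B[\W^\psi].
\end{equation}
Moreover $u-\psi$ is distributed as a Gibbs sample in $\W^\psi$ without source.
It follows that $\overline{\la u\ra_B}=0$ and that the mean thermal covariance
is $\tau B^{-1}$. In particular $\overline\chi=1$. The process $M(h)-h$ is
stationary in $h$, jointly with the thermal law of $X-M(h)$.

Let $F(h)$ be any functional of this centered law, and define $h_z$ by
$M(h_z)=z$. Stationarity gives
\begin{equation}\label{palm}
\overline{\chi\,F}=\overline{\int_0^1dh\,\chi(h)F(h)}
=\overline{\int_{M(0)}^{M(1)}dz\,F(h_z)} .
\end{equation}

\subsection{Height estimates}

We need Flory bounds at $T>0$ and for perturbed elastic kernels. Their
counterparts for the ground state are in \cite{dep}.

\medskip\noindent{\bf Lemma 1.} {\it Let $\delta>0$, $p\ge1$ and
$\kappa=2/D-1/2$. For all $B\ge\delta A$, with constants depending also on
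$\delta$,}
\begin{align}
&\overline{\la\|u\|^2\ra_B^{\,p}}\le C,\qquad
\overline{\la\|Q_nu\|^2\ra_B}\le C\,(n^{-\kappa}+\nu),\label{b1}\\
&\overline{\big|\Phi_B(J)-\Phi_B-\tfrac12(J,B^{-1}J)\big|^p}\le C\,(1+|J|_*)^p,
\label{b2}\\
&\overline{\la|(J,u)|^p\ra_B}\le C\,|J|_*^p .\label{b3}
\end{align}

The proof is in Appendix~\ref{flory}. We shall also use Jensen's inequality in
the form
\begin{equation}\label{jensen}
\tfrac12\la(u,(B-B')u)\ra_B\le\Phi_{B'}-\Phi_B\le\tfrac12\la(u,(B-B')u)\ra_{B'} .
\end{equation}

\subsection{Deformations of the disorder}

Expand $\W(u)=\sum_i\eta_i\W_i(u)$ in independent standard Gaussians $\eta_i$.
Introduce the function
\begin{equation}
\gamma(y)=\frac32\int_{-1}^1dK\,(1-\cos Ky)=3\Big(1-\frac{\sin y}y\Big).
\end{equation}
It satisfies $c\min(y^2,1)\le\gamma(y)\le y^2/2$, $\gamma(y)\ge y^2/2-y^4/40$
and $|\gamma'(y)|\le|y|$. For a weight $w$, a center $u^0$ and a width
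$\ell\ge1$, put
\begin{equation}\label{g}
g(u)=L^{-D}\sum_xw_x\,\ell^2\,\gamma\Big(\frac{u_x-u^0_x}\ell\Big).
\end{equation}
Adding $g-g(0)$ to $\W$ amounts to a shift $\eta\to\eta+\xi$, with
\begin{equation}\label{cost}
|\xi|^2\le C\,\|w\|^2\,\ell^{\,4-2a}.
\end{equation}
Indeed, in the original units $W(x,u)$ is shifted by
$\int dK\,\hat g_x(K)(e^{iKu}-1)$, where
$|\hat g_x|=\frac32|w_x|\ell^3L^{\theta-D+\zeta}$ for
$|K|\le(\ell L^\zeta)^{-1}$ and $\hat g_x=0$ elsewhere. The squared norm of the
shift is $\sum_x\int dK\,|\hat g_x|^2/\hat R$. The lower bound in (\ref{spec})
gives (\ref{cost}), the powers of $L$ cancelling because $2\theta=D+2a\zeta$.

The Cameron--Martin formula \cite{bogachev} and the Cauchy--Schwarz inequality
then give, for any event ${\cal E}$,
\begin{equation}\label{cm}
\Prob({\cal E})\ge e^{-|\xi|^2}\,\big[\Prob(\eta+\xi\in{\cal E})\big]^2 .
\end{equation}

\section{Application to the susceptibility fluctuations}\label{moments}

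{\bf Theorem 1.} {\it For every real $k\ge1$, in both geometries, for every
probe obeying (\ref{probe}), and uniformly in $L$ and $T$ with $\nu\le1$,}
\begin{equation}\label{th1}
\overline{\chi^k}\asymp\big(L^\theta/T\big)^{k-1}.
\end{equation}
{\it In particular $\overline{(\Delta\chi)^2}\asymp L^\theta/T$ once
$T/L^\theta$ is smaller than a constant.}

\subsection{Upper bound}

Differentiating $\overline{\la F(X)\ra_h}=\overline{\la F(X+h)\ra}$ at $h=0$
gives
\begin{equation}
\tfrac12\,\overline{\big\la(X-X')(F(X)-F(X'))\big\ra}=\tau\,\overline{\la F'(X)\ra},
\end{equation}
where $X'$ is a second thermal sample. Take $F(X)=|X|^{2k-2}X$. Then
$(X-X')(F(X)-F(X'))\ge2^{2-2k}|X-X'|^{2k}$, and $\la|X-X'|^{2k}\ra\ge(2v)^k$.
Therefore
\begin{equation}\label{upper}
\overline{\chi^k}\le2^{k-1}(2k-1)\,\tau^{1-k}\,\overline{\la|X|^{2k-2}\ra}.
\end{equation}
The last factor is bounded by (\ref{b3}), which proves the upper bound.
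Inequality (\ref{upper}) uses only the tilt symmetry. It thus holds in any
dimension, and also for random bond or periodic disorder.

\subsection{Lower bound}

\subsubsection{A barrier forces a large susceptibility}

Consider the event
\begin{equation}
{\cal E}=\Big\{\mu_0(|X|\le1)\le\min\big[\mu_0(X>1),\,\mu_0(X<-1)\big]\Big\}.
\end{equation}
The ratio $\mu_h(|X|\le1)/\mu_h(X>1)$ decreases with $h$, and the same ratio
with $X<-1$ increases. So on ${\cal E}$ one has $\mu_h(|X|\le1)\le1/2$ for
every $h$. This forces $v(h)\ge1/8$ whenever $|M(h)|\le1/2$.

We show below that $\Prob({\cal E})\ge p_0$ for a constant $p_0>0$. By
(\ref{b3}) and stationarity, there is a constant $h_0$ such that
$M(-h_0)\le-1/2$ and $M(h_0)\ge1/2$ with probability at least $1-p_0/2$. Hence
\begin{equation}
2h_0\,\overline{\chi^k}=\overline{\int_{M(-h_0)}^{M(h_0)}dz\,\chi(h_z)^{k-1}}
\ge\frac{p_0}2\,(8\tau)^{1-k},
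\end{equation}
which is the lower bound in (\ref{th1}).

\subsubsection{Construction of the barrier}

In Appendix~\ref{spectrum} we construct a weight $w$, a vector $f$ and a
constant $\delta>0$ such that $0<w_x\le C$, $\|f\|_\infty+\|Af\|\le C$, and
\begin{equation}\label{unstable}
(\varphi,f)\ge c,\qquad(f,(w-A)f)\ge c,\qquad
B\equiv A-w+\varphi\otimes\varphi\ge\delta A .
\end{equation}
In words, the negative mass term $-w$ makes the direction $f$ unstable, while
the system remains stable at fixed $X$.

Add to $\W$ the potential (\ref{g}) with this weight, with $u^0=0$ and with
$\ell=s^2$, where $s\ge1$ will be a large constant. Denote by $\Phi^g[\,\cdot\,]$
the value of $\Phi_A$ in the potential $\W+g$, with the integral restricted to
the indicated set. Let $J_\pm=\pm sAf$.

By Lemma 1, (\ref{sts}) and Markov's inequality, there is a constant $R$,
independent of $s$, such that the following three properties of $\W$ hold
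together with probability at least $1/2$:
\begin{itemize}
\item[(i)] $\la\|u\|^2\ra_B\le R$;
\item[(ii)] $\Phi_A(J_\pm)\ge\Phi_A+\frac12s^2(f,Af)-Rs$;
\item[(iii)] in the source $J_\pm$, the field $u'=u\mp sf$ obeys
$\|u'\|+|(\varphi,u')|\le R$ with thermal probability at least $1/2$.
\end{itemize}

Since $g(u)\le\frac12(u,wu)$, property (i) and (\ref{jensen}) give
\begin{equation}\label{middle}
\Phi^g[\,|X|\le1\,]\le\Phi_B+\tfrac12\le\Phi_A+C .
\end{equation}
For the two sides we use the identity
\begin{equation}
\Phi^g[\pm X>1]=\Phi_A(J_\pm)+
\tau\ln\big\la1_{\{\pm X>1\}}\,e^{[g(u)-(J_\pm,u)]/\tau}\big\ra_{J_\pm}.
\end{equation}
On the set described in (iii) one has $\pm X\ge cs-R>1$ for large $s$. On the
same set, $(J_\pm,u)\le s^2(f,Af)+Cs$, and the bounds on $\gamma$ and $\gamma'$
give $g(u)\ge\frac12s^2(f,wf)-Cs$. With (ii) we get
\begin{equation}
\Phi^g[\pm X>1]\ge\Phi_A+\tfrac12s^2(f,(w-A)f)-Cs .
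\end{equation}
By (\ref{unstable}), this exceeds the right side of (\ref{middle}) when $s$ is
a large enough constant.

So the deformed potential lies in ${\cal E}$ with probability at least $1/2$.
By (\ref{cost}) and (\ref{cm}), $\Prob({\cal E})\ge\frac14e^{-C}$. Theorem 1 is
proved.

\subsubsection{Probability of an active droplet}

Theorem 1 says that $\overline{v^k}\asymp\tau$ for all $k\ge1$. For any
$v_0>0$,
\begin{equation}
c\tau\le\overline{v^2}\le v_0\tau+\big[\,\overline{v^4}\;\Prob(v\ge v_0)\big]^{1/2},
\qquad\Prob(v\ge v_0)\le\tau/v_0 .
\end{equation}
Hence, for every small enough constant $v_0$,
\begin{equation}\label{active}
\Prob(v\ge v_0)\asymp T/L^\theta .
\end{equation}
This is the frequency of rare samples postulated in the droplet picture.

\section{Droplets and thermal boundary layer}\label{droplets}

\subsection{The two-level law}

Consider a sequence of sizes, temperatures and probes with $\nu\to0$. The main
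example is $L\to\infty$ at fixed $T$. By (\ref{b3}) and stationarity, the convex
functions $\Phi(h)-\Phi(0)$ are tight for uniform convergence on compact sets.
After extracting a subsequence, they converge in law to a convex function
$\Phi^*$.

Let $M^*$ be the derivative of $\Phi^*$. The process $M^*(h)-h$ is stationary,
so a given $h$ is almost surely not a jump of $M^*$. By (\ref{b3}), the mean of
$M^*(1)-M^*(0)$ is $1$. Let $\rho(dS)$ be the mean number of jumps of $M^*$,
or shocks, of size in $dS$ per unit field. Then
\begin{equation}
\pi(dS)=S\,\rho(dS)+\pi_0\,\delta_0(dS),\qquad\pi_0=1-\int S\,\rho(dS)\ge0,
\end{equation}
is a probability measure. If $L$ is fixed and $T\to0$, then $\rho$ is the shock
density of the ground state.

Since $\overline\chi=1$, weighting each sample by $\chi$ defines a new
probability law on the disorder. We encode the thermal law of $X$ by
\begin{equation}
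\Psi(y)=\ln\big\la e^{y(X-\la X\ra)}\big\ra .
\end{equation}
For two levels at distance $S$, the upper one having weight $p$, this function
is $\Psi_{S,p}(y)=\ln(1-p+pe^{Sy})-pSy$.

\medskip\noindent{\bf Theorem 2.} {\it Along any sequence with $\nu\to0$ for
which $\Phi-\Phi(0)$ converges in law, and under the $\chi$-weighted disorder
law, $\Psi$ converges in law to $\Psi_{S,p}$, uniformly on compact sets. Here
$S$ has law $\pi$, and $p$ is independent of $S$ and uniform on $[0,1]$.
Moreover $\int S^3\rho(dS)\asymp1$.}

\subsection{Absence of triple points}

Let ${\cal T}(b,\varepsilon)$ be the event that, for some $h\in[0,1]$, there are
three intervals $I_-<I_0<I_+$ at mutual distance at least $2b$, each with
$\mu_h(X\in I)\ge e^{-\varepsilon/\tau}$. We claim that for every $b>0$,
uniformly in $L$,
\begin{equation}\label{notriple}
\lim_{\varepsilon\to0}\;\limsup_{\nu\to0}\;\Prob\big({\cal T}(b,\varepsilon)\big)=0 .
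\end{equation}
Lifting degeneracies by varying the disorder along one direction is a classical
idea, used for instance in \cite{aw}. Here $h$ is tuned to a first degeneracy
in each sample, and the estimate must be uniform in $L$. We therefore reduce
the configurations to a bounded number of cells.

\medskip\noindent{\bf Lemma 2.} {\it Given $b,\beta>0$, there are
$\alpha,\nu_0>0$ and $N$, independent of $L$ and $T$, with the following
property. For $\nu\le\nu_0$ there are at most $N$ non-random sets of
configurations ${\cal C}_i$, with union ${\cal K}$, and points
$u^i\in{\cal C}_i$, such that:
\begin{itemize}
\item[(a)] $g_i\le\alpha/2$ on ${\cal C}_i$, where $g_i$ is (\ref{g}) with
$w=1$, $\ell=1$, $u^0=u^i$;
\item[(b)] $g_i\ge\alpha$ on ${\cal O}_i=\{u\in{\cal K}:|X-X_i|\ge b\}$, where
$X_i=(\varphi,u^i)$;
\item[(c)] with probability at least $1-\beta$, one has
$\mu_h({\cal K}^c)\le e^{-1/\tau}$ for all $h\in[0,1]$.
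\end{itemize}}

The proof is in Appendix~\ref{compact}. Note that (a) and (b) imply
$|X-X_i|<b$ on ${\cal C}_i$. For each $i$ such that ${\cal C}_i$ and
${\cal O}_i$ have positive volume, define
\begin{equation}
G_i=\inf_{h\in\mathbb R}\;\tau\ln\frac{\mu_h({\cal O}_i)}{\mu_h({\cal C}_i)} .
\end{equation}

{\it A triple point makes some $G_i$ small.} Take $\varepsilon\le1/2$, and
$\tau$ so small that $e^{\varepsilon/\tau}\ge2N$. Suppose that (c) holds and
that ${\cal T}(b,\varepsilon)$ occurs at the field $h_1$. Each of the three sets
${\cal K}\cap\{X\in I\}$ then has $\mu_{h_1}$-weight at least
$\frac12e^{-\varepsilon/\tau}$. So for some $i$, the set
${\cal C}_i\cap\{X\in I_0\}$ has weight at least $e^{-2\varepsilon/\tau}$. This
gives $G_i\le2\varepsilon$.

For the same $i$, the point $X_i$ is within $b$ of $I_0$. Hence the sets
${\cal O}_i^\pm={\cal K}\cap\{\pm(X-X_i)\ge b\}$ contain
${\cal K}\cap\{X\in I_\pm\}$, and both ratios
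$\mu_h({\cal O}_i^\pm)/\mu_h({\cal C}_i)$ are at least $e^{-2\varepsilon/\tau}$
at $h=h_1$. The first ratio increases with $h$ and the second decreases. Thus
$G_i\ge-2\varepsilon$, and so $|G_i|\le2\varepsilon$.

{\it This is unlikely.} By (a) and (b), adding $tg_i$ to $\W$ with $t>0$
increases $G_i$ by at least $t\alpha/2$. This operation is the shift
$\eta\to\eta+t\xi$, with $|\xi|\le C$ by (\ref{cost}). Condition on the
components of $\eta$ orthogonal to $\xi$. The inequality $|G_i|\le2\varepsilon$
then confines the remaining standard Gaussian variable to an interval of length
at most $8\varepsilon|\xi|/\alpha$. Summing over $i$,
\begin{equation}
\Prob\big({\cal T}(b,\varepsilon)\big)\le\beta+CN\varepsilon/\alpha .
\end{equation}
Since $\beta$ is arbitrary, (\ref{notriple}) follows.

\subsection{Proof of Theorem 2}

Let $\varepsilon(b)$ be the infimum of the $\varepsilon\le1$ for which
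${\cal T}(b,\varepsilon)$ occurs, or $1$ if there is none. It is a function of
$\Phi-\Phi(0)$, since the latter determines the thermal law of $X$. After a
further extraction and by Skorokhod's representation, we may assume that
$\Phi-\Phi(0)$ and the variables $\varepsilon(1/j)$, $j\ge1$, converge almost
surely. By (\ref{notriple}), the limits of the $\varepsilon(1/j)$ are almost
surely positive. We now argue for a fixed realization.

Take $z$ strictly between $M^*(0)$ and $M^*(1)$, outside the countable set of
values at which $M^*$ has a plateau. There is then a unique $h^*\in(0,1)$ such
that $z\in[z_-,z_+]$, where $z_\pm=M^*(h^*\pm0)$. By monotonicity, $h_z\to h^*$.

{\it Step 1: no weight outside $[z_-,z_+]$.} Given $b>0$, choose $s>0$ with
$\Phi^*(h^*+s)-\Phi^*(h^*)\le s(z_++b/2)$. Far enough along the sequence,
\begin{equation}
\big\la e^{s(X-z_+-b)/\tau}\big\ra_{h_z}\le e^{-sb/4\tau}.
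\end{equation}
A similar bound holds below $z_-$. The weight outside $[z_--b,z_++b]$ thus
tends to zero, even after multiplication by $e^{yX}$ for any fixed $y$. The same
argument applies to any other convergent sequence of fields.

{\it Step 2: both ends are present.} Suppose $S=z_+-z_->0$. Take $b=1/j<S/6$
and $I_\pm=[z_\pm-b,z_\pm+b]$. For small $s>0$, the slopes of $\Phi^*$ at
$h^*+s$ lie in $[z_+,z_++b/2]$. By Step 1,
$\mu_{h_z+s}(X\in I_+)\ge1/2$ eventually. On $\{X\in I_+\}$,
\begin{equation}
\tau\ln\frac{d\mu_{h_z}}{d\mu_{h_z+s}}=\Phi(h_z+s)-\Phi(h_z)-sX\ge-sb-o(1).
\end{equation}
Since $s$ is arbitrarily small, $\tau\ln\mu_{h_z}(X\in I_+)\to0$. The same holds
for $I_-$.

{\it Step 3: no weight in between.} The interval $I_0=[z_-+3b,z_+-3b]$ is at
distance $2b$ from $I_\pm$, and $\varepsilon(b)$ has a positive limit. By Step 2,
the weight of $I_0$ must tend to zero.

Letting $b\to0$, the thermal law of $X$ at the field $h_z$ concentrates on
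$\{z_-,z_+\}$, with convergence of the exponential moments. Its mean is $z$, so
the weight of $z_+$ tends to $p=(z-z_-)/S$. Hence $\Psi\to\Psi_{S,p}$ at the
field $h_z$. When $S=0$, Step 1 gives $\Psi\to0$.

Now let $F$ be a bounded continuous functional of $\Psi$, and use (\ref{palm}).
As $z$ runs over a jump of size $S$, $p$ runs over $[0,1]$ with $dz=S\,dp$. The
endpoints $M(0)$ and $M(1)$ converge almost surely and have bounded moments.
Therefore
\begin{equation}\label{master}
\overline{\chi\,F(\Psi)}\;\longrightarrow\;\int\pi(dS)\int_0^1dp\;F(\Psi_{S,p}).
\end{equation}
This proves the convergence. The bound on $\int S^3\rho(dS)$ follows from
Theorem 1 and formula (\ref{amp}) below.

\subsection{Calculation of amplitudes and scaling functions}

\subsubsection{Moments and distribution of the susceptibility}

Convergence of $\Psi$ implies convergence of $v=\Psi''(0)$, and the two-level
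value of $v$ is $S^2p(1-p)$. By (\ref{upper}), all moments of $v$ are bounded
under the weighted law. We may thus take $F=v^{k-1}$ in (\ref{master}), which
gives for every real $k>1$
\begin{equation}\label{amp}
\Big(\frac T{L^\theta}\Big)^{k-1}\overline{\chi^k}\;\longrightarrow\;
\frac{\Gamma(k)^2}{\Gamma(2k)}\int S^{2k-1}\rho(dS).
\end{equation}
The amplitude in (\ref{law}) is thus $\frac16\int S^3\rho(dS)$.

The functional $F=v^{-1}1_{\{v>v_0\}}$ is bounded, and it is continuous almost
surely under the limit law. It gives the tail of the distribution: for every
$v_0>0$,
\begin{equation}\label{tail}
\frac{L^\theta}T\,\Prob\Big(\chi>v_0\frac{L^\theta}T\Big)\;\longrightarrow\;
\int_{S>2\sqrt{v_0}}\rho(dS)\,\frac4S\,{\rm arcosh}\frac S{2\sqrt{v_0}} .
\end{equation}

\subsubsection{The boundary layer}

Define $\Delta(h)=\overline{(M(h)-h)\,M(0)}$. For the uniform probe in the
confined geometry, this is the renormalized force correlator of the FRG, up to
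a change of units \cite{ld06}. One has $-\Delta''(0)=\overline{\chi^2}-1$ and
\begin{equation}
2[\Delta(0)-\Delta(h)]=\overline{(M(h)-M(0))^2}-h^2 .
\end{equation}
For $h>0$ and $r>1$, stationarity gives
$\overline{(M(h)-M(0))^r}=\overline{(M(0)-M(-h))^r}$, and hence
\begin{equation}\label{deriv}
\frac d{dh}\,\overline{(M(h)-M(0))^r}=r\,\overline{\chi\,(M(h)-M(0))^{r-1}} .
\end{equation}
By (\ref{palm}), for $h\le1$ the average on the right is at most
$\overline{(M(2)-M(0))^r}\le C$. As this holds for every $r$, it provides the
uniform integrability needed below.

Since $M(\tau y)-M(0)=\Psi'(y)$, the case $r=2$ integrates to the exact identity
\begin{equation}
\Delta(0)-\Delta(\tau y)=\tau\,\overline{\chi\,\Psi(y)}-\tfrac12\tau^2y^2 .
\end{equation}
Using $0\le\Psi(y)\le y\Psi'(y)$, we can apply (\ref{master}). The integral over
$p$ is elementary, and
\begin{equation}\label{tbl}
\frac{\Delta(0)-\Delta(\tau y)}\tau\;\longrightarrow\;
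\int\rho(dS)\,S\Big(\frac{Sy}2\coth\frac{Sy}2-1\Big).
\end{equation}
This is the form obtained in \cite{ld06,ld10} under the droplet hypothesis. It
contains no cutoff function.

\subsubsection{Relations between measurable quantities}

Let now $h$ vary along the sequence, with $\tau\ll h\ll1$. In the proof of
Theorem 2, $M(h_z+h)$ is then eventually larger than $M(h_z+\tau y)$ for each
fixed $y$, and its upper limit is at most $z_+$. Letting $y\to\infty$, we get
$M(h_z+h)\to z_+$ for almost every $z$. Since $z_+-z=(1-p)S$, equations
(\ref{palm}) and (\ref{deriv}) give
\begin{equation}\label{struct}
\frac1h\,\overline{(M(h)-M(0))^r}\;\longrightarrow\;\int S^r\rho(dS),\qquad r>1 .
\end{equation}
We can now eliminate $\rho$ between (\ref{amp}) and (\ref{struct}). Every
sequence has a convergent subsequence, and its $\rho$ is nonzero. So along
{\it any} sequence with $\nu\to0$ and $\tau\ll h\ll1$, without extraction,
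\begin{equation}\label{kolmo}
\overline{\chi^k}=(1+o(1))\,\frac{\Gamma(k)^2}{\Gamma(2k)}
\Big(\frac{L^\theta}T\Big)^{k-1}\,\frac{\overline{(M(h)-M(0))^{2k-1}}}h,
\qquad k>1 .
\end{equation}
For $k=2$ this is the counterpart of the Kolmogorov law of Burgers turbulence
\cite{bg,ld06}. It has no adjustable constant.

For $r=2$, (\ref{struct}) shows that the slope of $\Delta$ just outside the
layer is $\Delta'(0^+)=-\frac12\int S^2\rho(dS)$. The one loop relation of
\cite{cld} between the curvature inside the layer and this slope thus has the
exact counterpart
\begin{equation}
\tau\,|\Delta''(0)|\;\longrightarrow\;\frac23\,
\frac{\int S^3\rho(dS)}{\big(\int S^2\rho(dS)\big)^2}\;\Delta'(0^+)^2
\;\ge\;\frac23\,\Delta'(0^+)^2 .
\end{equation}
The inequality is Jensen's inequality for the probability measure $\pi$.

\subsection{Two levels for the whole interface}

Theorem 2 concerns the single variable $X$. An exact identity extends it to the
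field $u$. Take the source $h\varphi+te_j$, denote derivatives by subscripts,
and put $\varphi_j=(\varphi,e_j)$. One has
\begin{equation}
\Phi_{hh}\Phi_{tt}-\Phi_{ht}^2=\partial_h(\Phi_h\Phi_{tt})-\partial_t(\Phi_h\Phi_{ht}).
\end{equation}
By (\ref{sts}), the second derivatives and $\Phi_h-h-t\varphi_j/\lambda_j$ are
jointly stationary in $(h,t)$. The disorder average of the right side is
therefore $1/\lambda_j-\varphi_j^2/\lambda_j^2$. The left side is $\chi/\tau$
times the thermal variance of $(e_j,u)$ left after linear regression on $X$.

Let $\omega=\la u\,(X-\la X\ra)\ra/v$ be the regression vector. Summing over $j$,
\begin{equation}\label{slave}
\overline{\chi\,\big\la\|u-\la u\ra-(X-\la X\ra)\,\omega\|^2\big\ra}
=\nu-\tau\|A^{-1}\varphi\|^2\le\nu .
\end{equation}

To control $\omega$, note that $v\|\omega\|^2\le\la\|u\|^2\ra$. For
$B=A-\lambda_1/2$ and $h\in[0,1]$, Jensen's inequality and convexity give
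\begin{equation}
\tfrac14\lambda_1\la\|u\|^2\ra_h\le\Phi_B(h\varphi)-\Phi(h)
\le\max[\Phi_B,\Phi_B(\varphi)]-\Phi_A+|M(0)| .
\end{equation}
The right side has bounded moments, by Lemma 1 and (\ref{jensen}). Averaging
over $h$ as in (\ref{palm}) gives $\overline{\chi\la\|u\|^2\ra}\le C$.

So, under the weighted law and on the event $v\ge v_0$, the norm $\|\omega\|$ is
tight and $u$ is asymptotically an affine function of $X$. By (\ref{active}),
conditioning on $v\ge v_0$ has a bounded density with respect to the weighted
law. Theorem 2 then yields the following statement, for any small fixed $v_0$.
There are two sample dependent configurations $u_\pm$ such that, conditionally
on $v\ge v_0$,
\begin{equation}
\big\la\min(\|u-u_+\|^2,\|u-u_-\|^2)\big\ra\to0\quad\mbox{in probability}.
\end{equation}

\section{Conclusion}

We have established the law $\overline{(\Delta\chi)^2}\asymp L^\theta/T$ for
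random field interfaces in dimensions one, two and three, together with its
extension to all moments. It holds at every fixed temperature, and for analytic
as well as Brownian bare disorder. The samples responsible for it have
probability of order $T/L^\theta$ and contain two macroscopic states. This
determines the amplitudes (\ref{amp}), the distribution (\ref{tail}) and the
boundary layer (\ref{tbl}) from a single measure $\rho$. Relation (\ref{kolmo})
can be tested directly on response curves.

Several points are not settled here. We have not computed $\rho$, nor shown that
it is independent of the subsequence, of the temperature and of microscopic
details. Theorem 1 and (\ref{kolmo}) do not depend on these questions. We have
not shown that $\pi_0=0$, that is, that shocks carry the whole mean response.
For random bond and periodic disorder, and for $D\ge4$, we have only the upper
bound (\ref{upper}): the proof of the lower bound needs both the Flory
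estimates and the bounded cost (\ref{cost}).

\appendix

\section{Elastic spectrum and unstable direction}\label{spectrum}

In the periodic directions we use the real Fourier basis. In the tilt geometry,
the modes along $x_1$ are $[4L/(2L+1)]^{1/2}\sin(q_ix_1)$, with
$q_i=(2i-1)\pi/(2L+1)$ and $1\le i\le L$. Their eigenvalues are
$4L^2\sin^2(q_i/2)\asymp i^2$. Counting modes, and using
$|\sin ny|\le n|\sin y|$, one finds in both geometries
\begin{equation}\label{weyl}
\lambda_j\asymp j^{2/D},\quad\lambda_2-\lambda_1\ge c,\quad e_1>0,\quad
\|e_j\|_\infty\le C,\quad|e_j|\le Cj\,e_1 .
\end{equation}

For the tilt probe, $A^{-1}\varphi=x_1/L$, so that $|\varphi|_*=1$. The
coefficient $\varphi_j$ is the average of $e_j$ over the free face. It is
bounded, and it vanishes unless $e_j$ is constant in the periodic directions.
Hence $|Q_n\varphi|_*^2\le C\lambda_{n+1}^{-1/2}$, which is (\ref{probe}).

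We now prove (\ref{unstable}). By (\ref{probe}) there is an index $j\le C$ with
$|\varphi_j|\ge c$. Put $f=e_1+\varepsilon e_j$, where $|\varepsilon|$ is a
small constant and $\varepsilon\varphi_j\varphi_1\ge0$. Then $f\ge e_1/2$ and
$|(\varphi,f)|\ge c|\varepsilon|$. By (\ref{weyl}), the function $w^0=(Af)/f$
differs from $\lambda_1$ by at most $C|\varepsilon|$ at every site.

The operator $A-w^0$ annihilates $f$. By the min-max principle, its second
eigenvalue is at least $\lambda_2-\lambda_1-C|\varepsilon|\ge c$. So it is
nonnegative, with a gap above $f$. Write $u=yf+u'$ with $u'$ orthogonal to $f$.
The gap and the bound $w^0\le C$ give
\begin{equation}
(u',Au')\le C\,(u',(A-w^0)u')=C\,(u,(A-w^0)u).
\end{equation}
Moreover $|y\,(\varphi,f)|\le|X|+(u',Au')^{1/2}$, because $|\varphi|_*=1$.
Together these give $A-w^0+\varphi\otimes\varphi\ge2\delta A$ for a constant
$\delta>0$. The weight $w=w^0+\delta\lambda_1$ then satisfies (\ref{unstable}),
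after a change of sign of $f$ if necessary.

\section{Proof of the height estimates}\label{flory}

We use two inequalities for a function $F$ of standard Gaussian variables:
\begin{align}
&\overline{|F-\overline F|^p}\le C_p\,\overline{|\nabla F|^p}\qquad(p\ge1),
\label{pisier}\\
&\overline{\exp\inf_{\eta'}\big[F(\eta')+\tfrac12|\eta-\eta'|^2\big]}
\le\exp\overline F .\label{infconv}
\end{align}
The first is due to Pisier \cite{pisier}. The second is the dual form
\cite{bobkov} of Talagrand's transport inequality \cite{talagrand}.

Both are independent of the number of variables. We apply them with the series
for $\W$ truncated, and then remove the truncation, using Fatou's lemma in
(\ref{first}) below. This is legitimate because the series converges almost
surely and in every $L^p$ for the norm $\sup_u|\W(u)|/(1+\|u\|)$
\cite{bogachev}.

\subsection{Second moments}

The gradient of $\Phi_B$ with respect to $\eta$ has components $\la\W_i\ra_B$.
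Hence
\begin{equation}\label{grad}
|\nabla\Phi_B|^2\le C\,\la\|u\|^2\ra_B^{\,a}.
\end{equation}
The function $\Phi_B(J)$ is jointly convex in $(J,\eta)$, so that
\begin{equation}
\Phi_B(J;\eta')\ge\Phi_B(0;\eta)+(J,\la u\ra_B)+\nabla\Phi_B\cdot(\eta'-\eta).
\end{equation}
Insert this in (\ref{infconv}) with $F=t\Phi_B(J)$ and $t>0$. By (\ref{sts}),
$\overline{\Phi_B(J)}\le\overline{\Phi_B}+|J|_*^2/2\delta$. Thus for every $J$,
\begin{equation}\label{first}
\overline{\exp\Big[t(\Phi_B-\overline{\Phi_B})+t(J,\la u\ra_B)
-\frac t{2\delta}|J|_*^2-\frac{t^2}2|\nabla\Phi_B|^2\Big]}\le1 .
\end{equation}
Take $J=\sum_{j\le n}z_j\sqrt{\lambda_j}\,e_j$, and average over independent
centered Gaussians $z_j$ of variance $\delta/t$. With
$E_n=\sum_{j\le n}\lambda_j(e_j,\la u\ra_B)^2$, the result is
\begin{equation}
\overline{\exp\Big[t(\Phi_B-\overline{\Phi_B})+\frac{t\delta}4E_n
-\frac{t^2}2|\nabla\Phi_B|^2\Big]}\le2^{n/2}.
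\end{equation}
Apply Jensen's inequality and optimize over $t$. With
$\Sigma=\overline{\la\|u\|^2\ra_B}$, this gives
\begin{equation}
\overline{E_n}\le\frac4\delta\Big(n\ln2\;\overline{|\nabla\Phi_B|^2}\Big)^{1/2}
\le C\sqrt n\;\Sigma^{a/2}.
\end{equation}
This is a rigorous form of the Flory balance for the elastic energy of the $n$
softest modes.

Now sum over dyadic blocks of modes, using $\lambda_j\ge cj^{2/D}$. The sum
converges because $D<4$, and
\begin{equation}
\overline{\|\la u\ra_B\|^2}\le C\Sigma^{a/2},\qquad
\overline{\|Q_n\la u\ra_B\|^2}\le Cn^{-\kappa}\Sigma^{a/2}.
\end{equation}
The mean thermal variance of $u$ is $\tau\,{\rm Tr}B^{-1}\le\nu/\delta$. Hence
$\Sigma\le C\Sigma^{a/2}+1/\delta$, which forces $\Sigma\le C$. This proves
(\ref{b1}) for $p=1$, and also the bound on $Q_nu$.

\subsection{Higher moments and sources}

Suppose that the first bound in (\ref{b1}) holds at order $p$ for every
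$\delta$. Let $B'=B-\delta\lambda_1/2$, so that $B'\ge\delta A/2$. By
(\ref{jensen}),
\begin{equation}
\la\|u\|^2\ra_B\le C\,(\Phi_{B'}-\Phi_B),\qquad
\overline{\Phi_{B'}-\Phi_B}\le C .
\end{equation}
By (\ref{pisier}) and (\ref{grad}), $\Phi_B$ and $\Phi_{B'}$ have bounded
centered moments of order $2p$. So the bound holds at order $2p$, and by
induction at every order.

In particular all centered moments of $\Phi_B$ are bounded. Then (\ref{b2})
follows from (\ref{sts}), since $\W(\psi)$ is Gaussian with variance at most
$C\|\psi\|^{2a}$ and $\|\psi\|\le C|J|_*$.

Finally let $|J|_*=1$ and $Y=\max_\pm[\Phi_B(\pm J)-\Phi_B]\ge0$. One has
$\la e^{|(J,u)|/\tau}\ra_B\le2e^{Y/\tau}$, and hence
$\la|(J,u)|^p\ra_B\le C(Y+\tau)^p$. The moments of $Y$ are bounded by
(\ref{b2}). This proves (\ref{b3}).

\section{Reduction to finitely many cells}\label{compact}

We prove Lemma 2. Let $q$ be a quadratic form with $0\le q(u)\le\frac14(u,Au)$.
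Define $B$ by $(u,Bu)=(u,Au)-2q(u)$, so that $B\ge A/2$. By Markov's inequality
and (\ref{jensen}),
\begin{equation}
\tau\ln\mu_0(q>t)\le\Phi_B-\Phi_A-t\le\la q\ra_B-t .
\end{equation}
We apply this to the three forms
\begin{equation}
q_1=\frac{\lambda_1}4\|u\|^2,\qquad
q_2=\frac{(Q_{n_0}\varphi,u)^2}{4\,|Q_{n_0}\varphi|_*^2},\qquad
q_3=\min\Big(\frac{\lambda_{n+1}}4,\frac1{n^{-\kappa}+\nu}\Big)\|Q_nu\|^2 .
\end{equation}
A form is omitted if the projection which it contains vanishes. By Lemma 1,
$\overline{\la q\ra_B}\le C$ in each case, with $C$ independent of $n_0$ and $n$.

For $h\in[0,1]$ and any set ${\cal S}$, the Cauchy--Schwarz inequality and
convexity give
\begin{equation}
\mu_h({\cal S})^2\le\mu_0({\cal S})\,e^{[\Phi(2h)-2\Phi(h)+\Phi(0)]/\tau}
\le\mu_0({\cal S})\,e^{[M(2)-M(0)]/\tau}.
\end{equation}
The mean of $M(2)-M(0)$ is $2$. We can therefore fix $t$, depending only on
$\beta$, such that property (c) holds for any set ${\cal K}$ containing
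$\{q_1,q_2,q_3\le t\}$. We take
\begin{equation}
{\cal K}=\big\{u:\ \|u\|\le R,\ \ |(Q_{n_0}\varphi,u)|\le b/4,\ \
\|Q_nu\|\le\sqrt\alpha/3\big\},
\end{equation}
and choose the parameters in the following order.

First choose $R$ so that $q_1\le t$ implies the first condition. By
(\ref{probe}), choose $n_0$ so that $q_2\le t$ implies the second.

Next let $u,u'$ satisfy these two conditions, with $|(\varphi,u-u')|\ge b$, and
put $d=u-u'$. Then $|(P_{n_0}\varphi,d)|\ge b/2$. By (\ref{weyl}),
$\|P_{n_0}\varphi\|_\infty$ is bounded in terms of $n_0$. So
$L^{-D}\sum_x|d_x|$ is bounded below in terms of $b$ and $n_0$. Since
$y^2\le C\gamma(y)(1+y^2)$, the Cauchy--Schwarz inequality gives
\begin{equation}
\Big(L^{-D}\sum_x|d_x|\Big)^2\le C\,(1+4R^2)\,L^{-D}\sum_x\gamma(d_x).
\end{equation}
Hence $L^{-D}\sum_x\gamma(d_x)\ge\alpha$ for some $\alpha>0$ depending only on
$b$, $n_0$ and $R$. This defines $\alpha$ and gives property (b).

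Finally choose $n$ large and $\nu_0$ small, so that $q_3\le t$ implies the third
condition. Partition the ball of radius $R$ in the range of $P_n$ into at most
$N$ pieces of diameter at most $\sqrt\alpha/3$, with $N$ depending only on $n$,
$R$ and $\alpha$. Let the ${\cal C}_i$ be the nonempty preimages of these pieces
in ${\cal K}$, and pick any $u^i\in{\cal C}_i$. Each cell has diameter at most
$\sqrt\alpha$. Thus $g_i(u)\le\frac12\|u-u^i\|^2\le\alpha/2$ on ${\cal C}_i$,
which is property (a).

\end{document}
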